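\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\OG}{\operatorname{O}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Separation coordinates in constant curvature, stable curves and vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H70; Secondary 14H10, 53A60, 70H20}
\keywords{Separation of variables, St\"ackel systems, stable curves, rational singularities}

\begin{abstract}
We describe the variety of all orthogonal separation coordinates on a space of constant curvature, in every dimension and signature. It is irreducible and normal, has rational singularities, and is locally modelled on a contraction of a moduli space of stable genus zero curves with vector fields. We find its singular points and decide when its real locus is nonsingular and when it is compact. For the sphere $S^n$ the real locus is an explicit iterated blow-up of the projective space of traceless symmetric matrices, with $\bar M_{0,n+2}(\R)$ as its diagonal part.
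\end{abstract}

\maketitle

\section{Introduction}

Since the work of St\"ackel and Eisenhart \cite{Eis}, orthogonal separation coordinates for the Hamilton-Jacobi equation have been encoded by St\"ackel systems, which are certain linear spaces of commuting Killing tensors. Kalnins and Miller \cite{KM} listed them for spheres and Euclidean spaces. Kalnins, Miller and Reid \cite{KMR} obtained a list for the complex spaces of constant curvature by degenerating elliptic coordinates. Rajaratnam and McLenaghan \cite{RM} gave a recursive construction in arbitrary signature, and Bolsinov, Konyaev and Matveev \cite{BKM} proved that the list in \cite{KMR} is complete.

A list does not say how its entries fit together. Sch\"obel studied this question for $S^3$ in \cite{S14}. Sch\"obel and Veselov \cite{SV} then identified the variety of those St\"ackel systems on $S^n$ whose algebraic curvature tensors are diagonal: it is the smooth projective variety $\bar M_{0,n+2}(\R)$. They asked what happens for the other pseudo-Riemannian spaces of constant curvature. The description of the variety of \emph{all} St\"ackel systems on a given manifold is part of the Main Problem of \cite{S16}. Even for the sphere the diagonal systems form a subvariety of codimension $n(n+1)/2$, and in indefinite signature a St\"ackel system need not have a diagonal form at all.

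We remove both the diagonality hypothesis and the restriction to spheres. Let $\cS(M)$ be the complex variety of St\"ackel systems on $M$ (Definition~\ref{def:S}). Its real points are the orthogonal separation coordinates on $M$.

\begin{mthm}
Let $M$ be a space of constant curvature $c$, of dimension $n\ge2$ and of any signature.
\begin{enumerate}
\item $\cS(M)$ is an irreducible rational variety of dimension $(n^2+3n-2)/2$. It is covered by open sets which are quotients of $\OG(n,\C)\times Y$ by a free action of a finite group. Here $Y$ is the affine variety given by the equations \eqref{eq:Y}. It is the image, under a proper birational morphism, of a moduli space $\tilde Y$ of stable genus zero curves with $n+1$ marked points and a vector field.
\item $\cS(M)$ is normal and has rational singularities. Its singular points are determined in Theorem~\ref{thm:sing}. For $c\ne0$ they are exactly the separation coordinates in which the metric has the form
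\begin{equation}\label{eq:warped}
g=g_0+h^2(g_1+g_2+g_3),
\end{equation}
where $g_1,g_2,g_3$ are metrics in three disjoint non-empty groups of coordinates, and $g_0$ and $h$ involve only the remaining coordinates.
\item Identify $g$ with $-g$. All real points of $\cS(M)$ are nonsingular if and only if $M$ is a sphere, or $n=2$, or $n=3$ and $c\ne0$. The real locus is compact if and only if $M$ is Riemannian or a de Sitter space.
\item All real St\"ackel systems on $S^n\subset V$ together form a smooth real projective variety. It is obtained from the projective space of traceless symmetric operators on $V$ by blowing up, for $k=n,n-1,\dots,3$, the strict transform of the locus of operators with an eigenspace of dimension at least $k$.
\end{enumerate}
\end{mthm}

The irreducibility in (1) says that every system is a limit of complex elliptic ones. This much is essentially contained in \cite{KMR,BKM}, although our proof does not use their list.

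Our starting point is to diagonalise a St\"ackel system at one point of $M$ rather than in the ambient space. This is possible in every signature. Eisenhart's equations then become algebraic equations for the $2$-jet of the system, and we solve them in terms of stable curves. As in \cite{SV}, the Gaudin subalgebras of Aguirre, Felder and Veselov \cite{AFV} are essential. Here they form the vector bundle in which the Gauss equation takes its values. For normality we use a vanishing theorem of Eur, Fink and Larson \cite{EFL}.

Several ingredients have relatives elsewhere. Quadratic equations like \eqref{eq:A} describe genus zero curves with tangent vectors in Polishchuk's work \cite{Pol}. Other moduli spaces of nodal curves with vector fields were constructed by Zahariuc \cite{Zah}, and blow-ups along loci of multiple eigenvalues were studied by Zhu \cite{Zhu}.

\section{Killing tensors, St\"ackel systems and their jets}

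\subsection{St\"ackel systems}

For $c\ne0$ we take $M$ to be the quadric $\langle y,y\rangle=1/c$ in a pseudo-Euclidean space $V$ of dimension $n+1$. For $c=0$ it is a pseudo-Euclidean space. Killing tensors on $M$ are quadratic expressions in Killing vectors, and each is determined by its $2$-jet at any point. For $c\neq0$ they correspond to algebraic curvature tensors on $V$ \cite{MMS}. Until Section~\ref{sec:app} we complexify $M$ and its Killing tensors.

\begin{definition}\label{def:S}
A space of Killing tensors is \emph{regular} at $o\in M$ if one of its members has simple eigenvalues at $o$. A \emph{St\"ackel system} is an $n$-dimensional space of Killing tensors which is regular somewhere and whose members commute both as endomorphisms and under the Poisson bracket. St\"ackel systems form a locally closed subset $\cS(M)$ of a Grassmannian, which we give the reduced structure.
\end{definition}

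Real St\"ackel systems correspond bijectively to orthogonal separation coordinates \cite{Eis,Ben}. In indefinite signature, pairs of complex conjugate coordinates are allowed, as in \cite{BKM}. We shall see that regularity is automatic for real systems in the Riemannian case, so that there our definition agrees with that of \cite{SV}. In other signatures it excludes systems which define no coordinates. Such systems are kept in \cite{S16} in order to obtain a projective variety.

\subsection{The structure equations}

Let $\Sigma$ be a St\"ackel system regular at $o$. Near $o$ there is an orthonormal frame $e_1,\dots,e_n$ in which every $K\in\Sigma$ is diagonal, with eigenvalues $\rho_1,\dots,\rho_n$. Put $\Gamma_{ijk}=g(\nabla_{e_i}e_j,e_k)$, and $a_{ij}=\Gamma_{jij}$ for $i\ne j$. Then
\[
(\nabla_{e_i}K)(e_j,e_k)=\delta_{jk}\,e_i\rho_j+(\rho_j-\rho_k)\Gamma_{ijk}.
\]
The components of the Killing equation with a repeated index are
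\begin{equation}\label{eq:rho}
e_i\rho_i=0,\qquad e_i\rho_j=2(\rho_j-\rho_i)a_{ij}.
\end{equation}
So $K$ is determined by its eigenvalues at one point. As $\dim\Sigma=n$, these eigenvalues can be prescribed arbitrarily.

For distinct $i,j,k$ the Killing equation therefore gives $\Gamma_{ijk}=\Gamma_{jki}=\Gamma_{kij}$. The Poisson bracket of $K,K'\in\Sigma$ is a multiple of the symmetrisation of $K^l{}_i\nabla_lK'_{jk}-K'^l{}_i\nabla_lK_{jk}$. Its $(i,j,k)$ component is thus a non-zero multiple of $\Gamma_{ijk}\sum_{\rm cyc}\rho_i(\rho'_j-\rho'_k)$, and so $\Gamma_{ijk}=0$. Hence
\begin{equation}\label{eq:conn}
\nabla_{e_j}e_i=a_{ij}e_j,\qquad
\nabla_{e_i}e_i=-\sum_{j\ne i}a_{ji}e_j,\qquad
[e_i,e_j]=a_{ji}e_i-a_{ij}e_j .
\end{equation}
In particular $g=\sum H_j^2\,dq_j^2$ in suitable coordinates, with $a_{ij}=e_i\log H_j$. We set
\[
b_{ij}=-e_ia_{ij}-2a_{ij}^2 .
\]

For arrays $u,u'$ indexed by pairs $i\ne j$, write
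\[
T_{ijk}(u,u')=u_{ik}u'_{jk}-u_{ij}u'_{jk}-u'_{ji}u_{ik}=T_{jik}(u',u).
\]
This is bilinear in the $i$-th row of $u$ and the $j$-th row of $u'$.

\begin{definition}
$Y\subset\C^{2n(n-1)}$ is the variety of pairs $(a,b)$ such that, for distinct indices,
\begin{subequations}\label{eq:Y}
\begin{align}
T_{ijk}(u,u')&=0\qquad\text{for }u,u'\in\{a,b\},\label{eq:A}\\
a_{ij}b_{ik}&=a_{ik}b_{ij},\label{eq:B}\\
b_{ij}+b_{ji}&=c-a_{ij}^2-a_{ji}^2+\sum_{k\ne i,j}a_{ki}a_{kj}.\label{eq:C}
\end{align}
\end{subequations}
\end{definition}

Let $\cS_{o,e}$ be the variety of St\"ackel systems which are regular at $o$ and have a given orthonormal eigenframe $e$ there.

\begin{prop}\label{prop:jets}
The map $\Sigma\mapsto(a(o),b(o))$ is a closed embedding $\cS_{o,e}\to Y$.
\end{prop}

\begin{proof}
Abbreviate $T_{ijk}=T_{ijk}(a,a)$. Apply the last formula in \eqref{eq:conn} to $\rho_k$ and to $\rho_j$, use \eqref{eq:rho} and compare the coefficients of $\rho_j$. This gives
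\[
e_ia_{jk}+a_{ij}a_{jk}=2T_{ijk},\qquad e_ja_{ij}=-3a_{ij}a_{ji}.
\]
The curvature conditions $g(R(e_i,e_k)e_j,e_k)=0$ and $g(R(e_i,e_j)e_i,e_j)=-c$ read
\[
e_ia_{jk}+a_{ij}a_{jk}=-T_{ijk},\qquad
e_ia_{ij}+e_ja_{ji}+a_{ij}^2+a_{ji}^2+\sum_{k\ne i,j}a_{ki}a_{kj}=-c .
\]
We obtain \eqref{eq:C}, $T_{ijk}=0$ and
\begin{equation}\label{eq:da}
e_ia_{ij}=-b_{ij}-2a_{ij}^2,\qquad e_ia_{ji}=-3a_{ij}a_{ji},\qquad e_ia_{jk}=-a_{ij}a_{jk}.
\end{equation}
It follows that $e_iT_{ijk}=-T_{ijk}(b,a)-(2a_{ik}+3a_{ij})T_{ijk}$, so $T_{ijk}(b,a)=0$.

With $C_{ij}=b_{ij}+b_{ji}$, the equation $T_{ijk}(a,b)=T_{ikj}(a,b)$ becomes
\[
a_{ik}b_{ij}-a_{ij}b_{ik}=a_{ik}C_{ij}-a_{ij}C_{ik}-(a_{ik}-a_{ij})C_{jk}.
\]
By \eqref{eq:C} the right hand side equals
\[
(a_{ji}+a_{jk})T_{ijk}-(a_{ki}+a_{kj})T_{ikj}+\sum_{l\ne i,j,k}(a_{lk}T_{ilj}-a_{lj}T_{ilk})=0,
\]
which proves \eqref{eq:B}. Near a generic point each row of $a$ is either nowhere zero or identically zero. In both cases the corresponding row of $b$ is a multiple of it. So $T_{ijk}(b,b)=0$ at generic points, and hence at $o$. Thus $(a,b)\in Y$.

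Each $\Sigma\in\cS_{o,e}$ has a unique basis $K_1,\dots,K_n$ such that $K_m(o)$ is the orthogonal projection onto $e_m$. This identifies $\cS_{o,e}$ with the closed subvariety of commuting tuples in an affine space, whose coordinate ring is generated by the components of $\nabla K_m(o)$ and $\nabla^2K_m(o)$. By \eqref{eq:rho}, \eqref{eq:conn} and \eqref{eq:da}, on $\cS_{o,e}$ these components are universal polynomials in $a,b$. Conversely,
\[
(\nabla_{e_i}K_j)(e_j,e_j)=2a_{ij},\qquad
(\nabla^2_{e_i,e_i}K_j)(e_j,e_j)=-2b_{ij}+(\text{a polynomial in }a)
\]
at $o$. So $a$ and $b$ are regular functions and generate the coordinate ring of $\cS_{o,e}$.
\end{proof}

\subsection{Elliptic coordinates}

A special conformal Killing tensor $L$ on $M$ comes with a vector field $v$ and a function $w$ such that
\[
\nabla_XL=-X\otimes v-v\otimes X,\qquad \nabla_Xv=cLX-wX .
\]
For $c\ne0$ it is the restriction of a constant symmetric form $\hat L$ on $V$, with $v=c\hat L(y,\cdot)$ and $w=c^2\hat L(y,y)$. For $c=0$ it is $L_0-v_0\otimes y-y\otimes v_0+w\,y\otimes y$. In both cases the values of $(L,v,w)$ at $o$ are linear coordinates on the space $\mathcal C$ of all such tensors.

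If $L$ has simple eigenvalues $x_1,\dots,x_n$ at $o$, the coefficients of $\operatorname{Adj}(L-\lambda)$ span a St\"ackel system $\Sigma(L)$, which contains $L-(\tr L)g$ \cite{Ben,BM}. We call these systems \emph{elliptic}. In the eigenframe the equations above give
\[
e_ix_j=-2\delta_{ij}v_i,\qquad (x_j-x_i)a_{ij}=v_i,\qquad e_iv_i=cx_i-w-\sum_{k\ne i} a_{ki}v_k.
\]
Hence
\begin{equation}\label{eq:elliptic}
a_{ij}=\frac{v_i}{x_j-x_i},\qquad b_{ij}=\frac{s_i}{x_j-x_i},\qquad
s_i=w-cx_i+\sum_{k\ne i}\frac{v_k^2}{x_i-x_k}.
\end{equation}
The affine substitution $L\mapsto pL+qg$ acts by $(x,v,w)\mapsto(px+q,\,pv,\,pw+cq)$.

\section{Stable curves with vector fields and Gaudin subalgebras}

\subsection{Curves with tangent vectors}

Let $\bar M=\bar M_{0,n+1}$ be the moduli space of stable genus zero curves $C$ with marked points $p_1,\dots,p_n,p_\infty$. It is the closure of $M_{0,n+1}$ in the product of projective lines given by the ratios $(x_i-x_k)/(x_i-x_j)$, where $p_i=x_i$ and $p_\infty=\infty$ (see \cite{AFV}).

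The component of $C$ containing $p_\infty$ is the \emph{root}. We label each component by the set $\alpha$ of those $i$ for which the path from $p_i$ to $p_\infty$ passes through it. On it we choose an affine coordinate $z$ whose pole is the special (marked or nodal) point leading to $p_\infty$. The other special points $z=x_\beta$ correspond to a partition of $\alpha$ into at least two \emph{children} $\beta$. A child is either another component or a single index, called a \emph{leaf} of $\alpha$. The boundary of $\bar M$ is $D=\sum D_\alpha$, where $D_\alpha$ consists of the curves having $\alpha$ as a non-root component.

Let $\psi_i$ be the cotangent line bundle at $p_i$, and let $E$ be the total space of $\bigoplus_{i=1}^n(\psi_i^{-1})^{\oplus2}$. It is smooth of dimension $3n-2$. Its points are curves with two tangent vectors $v_i\partial_z$ and $s_i\partial_z$ at each $p_i$.

Let $\omega_j$ be the logarithmic differential on $C$ with residue $-1$ at $p_j$, residue $1$ at $p_\infty$ and no other poles outside the nodes. Evaluating $\omega_j$ on the two vectors at $p_i$ defines a morphism $f\colon E\to\C^{2n(n-1)}$. If $i$ is a leaf of $\alpha$, it is given by
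\begin{equation}\label{eq:f}
(a_{ij},b_{ij})=
\begin{cases}
(v_i,s_i)/(x_\beta-x_i)&\text{if $j$ lies in the child $\beta$ of $\alpha$},\\
(0,0)&\text{if }j\notin\alpha .
\end{cases}
\end{equation}
This makes $E$ a subbundle of $\bar M\times\C^{2n(n-1)}$, so $f$ is proper.

\begin{prop}\label{prop:curves}
The image of $f$ is the set of solutions of \eqref{eq:A} and \eqref{eq:B}.
\end{prop}

\begin{proof}
The equations hold for smooth curves by partial fractions, and hence on all of $E$. Conversely, take a solution. Let the $i$-th row of $u$ be that of $a$ if this is non-zero, and that of $b$ otherwise. By \eqref{eq:B} the rows of $a$ and $b$ are multiples of those of $u$, and $T_{ijk}(u,u)=0$. So it suffices to realise $u$ by a curve with one vector at each $p_i$.

We first find numbers $x_1,\dots,x_n$, not all equal, such that for each $j$
\[
\xi_j=u_{jk}(x_k-x_j)\quad\text{does not depend on }k\ne j .
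\]
If some row $i$ has no zero entry, put $x_i=0$ and $x_j=1/u_{ij}$. The required property is then the equation $T_{ijk}(u,u)=0$.

Otherwise all the sets $B_i=\{i\}\cup\{j:u_{ij}\ne0\}$ are proper. The same equation shows that $B_j\subset B_i$ if $u_{ij}\ne0$, and that $B_i\cap B_j=\varnothing$ if $u_{ij}=u_{ji}=0$. So the maximal $B_i$ form a partition with at least two blocks. Choose $x$ with these blocks as level sets. Then all $\xi_j$ vanish.

Now use the values of $x$ as special points on the root. A level set $\{j\}$ gives a marked point with vector $\xi_j\partial_z$. For a larger level set $\beta$ we have $\xi_j=0$ for $j\in\beta$, so these rows are supported in $\beta$. There we attach the curve which realises $(u_{jk})_{j,k\in\beta}$, using induction on $n$.
\end{proof}

\subsection{The Gauss equation}

Let $F_{ij}$ be the left side minus the right side of \eqref{eq:C}, regarded as a function on $E$. For a component $\alpha$ and a child $\beta$ of $\alpha$ put
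\begin{equation}\label{eq:calpha}
c_\alpha=c+\sum_{k\notin\alpha}a_{ki}^2\quad(i\in\alpha),\qquad
\sigma_\beta=s_\beta+c_\alpha x_\beta-\sum_k\frac{v_k^2}{x_\beta-x_k}.
\end{equation}
The last sum runs over the leaves $k\ne\beta$ of $\alpha$, and $s_\beta=0$ if $\beta$ is not a leaf. By \eqref{eq:f}, $c_\alpha$ does not depend on $i$. If $i$ and $j$ lie in different children $\beta$ and $\gamma$ of $\alpha$, then \eqref{eq:f} also gives
\begin{equation}\label{eq:F}
F_{ij}=\frac{\sigma_\beta-\sigma_\gamma}{x_\gamma-x_\beta}.
\end{equation}
For a smooth curve this is the general element of a Gaudin subalgebra.

\begin{thm}[{\cite[Theorems 2.5 and 3.3]{AFV}}]\label{thm:AFV}
The spaces of arrays $\bigl(\frac{\sigma_i-\sigma_j}{x_i-x_j}\bigr)_{i<j}$, $\sigma\in\C^n$, extend from $M_{0,n+1}$ to a subbundle $\cG$ of rank $n-1$ in $\bar M\times\C^{n(n-1)/2}$. There is an exact sequence $0\to\mathcal O\to\cG\to T_{\bar M}(-\log D)\to0$, in which $1\mapsto(1,\dots,1)$.
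\end{thm}

By continuity $F=(F_{ij})$ is a section of the pull-back of $\cG$ to $E$. We define $\tilde Y\subset E$ to be its zero scheme. Proposition~\ref{prop:curves} shows that $f(\tilde Y)=Y$.

\subsection{Vector fields}

By \eqref{eq:F}, a point of $E$ lies in $\tilde Y$ if and only if, on each component $\alpha$, the numbers $\sigma_\beta$ have a common value $w_\alpha$. Put
\[
\eta_\alpha(z)=w_\alpha-c_\alpha z+\sum_{k\text{ leaf of }\alpha}\frac{v_k^2}{z-x_k}.
\]
The condition says that $s_k$ is the constant term in the Laurent series of $\eta_\alpha$ at each leaf $x_k$, and that $\eta_\alpha(x_\beta)=0$ at the other children. For the latter, \eqref{eq:calpha} gives
\begin{equation}\label{eq:cbeta}
c_\beta=-\eta_\alpha'(x_\beta).
\end{equation}

So $\tilde Y$ parametrises stable curves with tangent vectors $v_i\partial_z$ and a rational vector field $\eta=\eta_\alpha\partial_z$ with the following properties. It has polar part $v_i^2(z-x_i)^{-1}\partial_z$ at $p_i$ and no other poles. It vanishes at $p_\infty$ with eigenvalue $c$. It vanishes on the two branches at each node, with opposite eigenvalues.

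Call $\alpha$ a \emph{ghost} if $\eta_\alpha\equiv0$. This happens exactly when $v_k=s_k=0$ for all leaves $k$ of $\alpha$, since an affine function with two zeros vanishes. A ghost has $c_\alpha=0$.

\begin{prop}\label{prop:irred}
$\tilde Y$ is a reduced and irreducible local complete intersection of dimension $2n-1$, and $f\colon\tilde Y\to Y$ is birational. The points \eqref{eq:elliptic} are dense in $Y$.
\end{prop}

\begin{proof}
As $\cG$ has rank $n-1$, every component of $\tilde Y$ has dimension at least $2n-1$. Over $M_{0,n+1}$, $\tilde Y$ is the space of triples $(x,v,w)$ modulo the affine group. This is smooth and irreducible of dimension $2n-1$, and on it $f$ is given by \eqref{eq:elliptic}.

Now fix a combinatorial type with $m\ge2$ components, and fix the set of ghosts. Let $\alpha$ have $k_\alpha$ leaves and $r_\alpha$ other children, so that $\sum k_\alpha=n$ and $\sum r_\alpha=m-1$. We count parameters from the root downwards, so that $c_\alpha$ is known when we reach $\alpha$. If $\alpha$ is not a ghost, its nodes are among the finitely many zeros of $\eta$, and it contributes at most $2k_\alpha-1$ parameters. A ghost contributes at most $2k_\alpha+r_\alpha-2$. The total is at most
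\[
2n-m+\sum_{\text{ghosts}}(r_\alpha-1)\le2n-2 .
\]
So $\tilde Y$ is irreducible of the expected dimension. Being a generically reduced local complete intersection, it is reduced. At a generic point the curve is recovered from $x_1=0$ and $x_j=1/a_{1j}$, so $f$ is birational.
\end{proof}

\section{The correspondence}

Let $\cS_o\subset\cS(M)$ be the open set of systems regular at $o$. Let $W$ be the group of signed permutations of the frame $e$, a subgroup of the isotropy group $\OG(n,\C)$ of $o$.

\begin{thm}\label{thm:chart}
There are isomorphisms $\cS_{o,e}\cong Y$ and $\cS_o\cong\OG(n,\C)\times_WY$. The variety $\cS(M)$ is irreducible, and $L\mapsto\Sigma(L)$ is a birational map $\mathbb P(\mathcal C/\C g)\dashrightarrow\cS(M)$.
\end{thm}

\begin{proof}
The image of the closed embedding in Proposition~\ref{prop:jets} contains the points \eqref{eq:elliptic}. By Proposition~\ref{prop:irred} it is all of $Y$. Evaluation at $o$ is an equivariant morphism from $\cS_o$ to the homogeneous space $\OG(n,\C)/W$ of conjugates of the algebra of diagonal matrices. Its fibre is $\cS_{o,e}$, which gives the second isomorphism.

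The sets $\cS_o$ cover $\cS(M)$, and the irreducible family of elliptic systems is dense in each of them. Since $f$ is birational, a generic elliptic system determines $L$ up to $L\mapsto pL+qg$.
\end{proof}

As $\dim\mathcal C=(n+1)(n+2)/2$, this proves part (1) of the Main Theorem. It also reduces all local questions about $\cS(M)$ to questions about $Y$.

\section{Singularities}

\subsection{Normality}

We use the following result. Let $\mathcal W$ be the wonderful variety of a linear subspace of $\C^N$ which lies in no coordinate hyperplane. It is a smooth projective subvariety of the permutohedral toric variety. Each lattice generalised permutohedron $P\subset\R^N$ defines a globally generated line bundle $\mathcal L_P$ on it.

\begin{thm}[{\cite[Theorem A]{EFL}}]\label{thm:EFL}
$H^i(\mathcal W,\mathcal L_P)=0$ for $i>0$, and $H^0(\mathcal W,\mathcal L_P)$ is spanned by the monomials corresponding to the lattice points of $P$.
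\end{thm}

\begin{thm}\label{thm:normal}
$Y$ is normal and has rational singularities.
\end{thm}

\begin{proof}
Let $Z$ be the scheme defined by \eqref{eq:A}, \eqref{eq:B} and $b_{ij}+b_{ji}=0$. The functions $b_{ij}+b_{ji}$ also form a section of $\cG$ over $E$, now with $\sigma_\beta=s_\beta$. The parameter count in Proposition~\ref{prop:irred} applies to it with $\eta_\alpha=w_\alpha$. So $Y_0=Z_{\rm red}$ is irreducible of dimension $2n-1$, and its coordinate ring is
\[
R=\C\Bigl[\frac{v_i}{x_j-x_i},\ \frac{w}{x_j-x_i}\ :\ i\ne j\Bigr]\subset\C(x)[v,w].
\]
Moreover $Z$ is generically reduced. Indeed, invert the $a_{1j}$ and their differences, and put $x_1=0$, $x_j=1/a_{1j}$. The equations then express $a$ and $b$ through the $2n-1$ functions $x_2,\dots,x_n,v_2,\dots,v_n,w$.

Let $\mathcal W$ be the wonderful variety of the space of arrays $(x_i-x_j)_{i<j}$. Let $\mathcal L_0$ be the line bundle generated by all $1/(x_j-x_i)$, and $\mathcal L_i$ the one generated by those with fixed $i$. Their polytopes are negatives of coordinate simplices. A lattice point of a Minkowski sum of such simplices is a sum of their vertices \cite[Proposition 14.12]{Pos}. Hence Theorem~\ref{thm:EFL} shows that the total space $X$ of $\bigoplus_{i=0}^n\mathcal L_i^{-1}$ satisfies
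\[
H^0(X,\mathcal O)=R,\qquad H^i(X,\mathcal O)=0\quad(i>0).
\]
Since $X$ is smooth and $X\to Y_0$ is proper and birational, $Y_0$ is normal with rational singularities.

Let $\mathcal Y$ be the closure of $\{(a,\varepsilon b,\varepsilon):(a,b)\in Y,\ \varepsilon\ne0\}$. It is an irreducible variety of dimension $2n$. Its fibre $\varepsilon=0$ is a non-empty closed subscheme of $Z$ of dimension $2n-1$. So this fibre is generically reduced and its reduction is the normal variety $Y_0$. By Hironaka's lemma \cite[Lemma III.9.12]{Har} the fibre is reduced and $\mathcal Y$ is normal along it. Rational singularities pass from a Cartier divisor to a neighbourhood of it \cite{Elk}, so $\mathcal Y$ has rational singularities along this fibre.

The locus where $\mathcal Y$ fails to be normal with rational singularities is closed and invariant under $(a,b,\varepsilon)\mapsto(a,tb,t\varepsilon)$. Letting $t\to0$ shows that it is empty. The open subset $\varepsilon\ne0$ of $\mathcal Y$ is isomorphic to $Y\times\C^*$, and the theorem follows.
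\end{proof}

\subsection{The singular locus}

\begin{prop}\label{prop:etale}
If $Y$ is nonsingular at $y$, then $\tilde Y$ is nonsingular and $f\colon\tilde Y\to Y$ is \'etale at every point $\tilde y$ over $y$.
\end{prop}

\begin{proof}
Theorem~\ref{thm:AFV} gives $\det\cG=-K_{\bar M}-D$. By adjunction the canonical bundle of $\tilde Y$ is the pull-back of
\[
K_{\bar M}+2\sum_{i=1}^n\psi_i+\det\cG=2\sum_{i=1}^n\psi_i-D .
\]
We claim that it is globally generated. The section $\omega_j(p_i)$ of $\psi_i$ vanishes simply on the $D_\alpha$ with $i\in\alpha$, $j\notin\alpha$, and nowhere else. So these sections generate $\psi_i$. For an $n$-cycle $\pi$ the product $\prod_i\omega_{\pi(i)}(p_i)$ vanishes on every $D_\alpha$, and does so simply if $\alpha$ is an interval of the cycle. For any curve there is a cycle in which all its components are intervals. So $\sum\psi_i-D$ is globally generated too, which proves the claim.

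Choose a global canonical form $\Omega$ on $\tilde Y$ with $\Omega(\tilde y)\ne0$, and polynomials $\phi_1,\dots,\phi_{2n-1}$ in $a,b$ which are local coordinates on $Y$ at $y$. Let $d\phi$ be the wedge product of their differentials. Near $y$ the map $f$ is an isomorphism outside a subset of $Y$ of codimension at least two. Hence $\Omega=h\,d\phi$ with $h$ regular at $y$.

On the other hand $d\phi=J\Omega$ near $\tilde y$. Here $J$ is, up to a unit, the Jacobian determinant on $E$ of the $\phi_i$ together with the $n-1$ local equations of $\tilde Y$. From $hJ=1$ we get $J(\tilde y)\ne0$.
\end{proof}

\begin{thm}\label{thm:sing}
Let $\tilde y\in\tilde Y$. Then $y=f(\tilde y)$ is a nonsingular point of $Y$ if and only if both of the following hold.
\begin{enumerate}
\item[(i)] Every ghost has exactly three special points, and no two ghosts meet.
\item[(ii)] If the root is a ghost with two children $\beta,\gamma$, neither of them a leaf, then $(w_\beta,w_\gamma)\ne(0,0)$.
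\end{enumerate}
In that case $f\colon\tilde Y\to Y$ is an isomorphism over a neighbourhood of $y$.
\end{thm}

\begin{proof}
We begin with a computation in the situation of (ii), where $c=c_\beta=c_\gamma=0$. Assume (i). Then $\beta$ and $\gamma$ are not ghosts, so they have leaves $i$ and $j$. On nearby smooth curves we can write
\[
(x_k,v_k,s_k)=t_\beta(x_k',v_k',s_k')\ \ (k\in\beta),\qquad
(x_k-1,v_k,s_k)=t_\gamma(x_k',v_k',s_k')\ \ (k\in\gamma).
\]
Here $t_\beta,t_\gamma$ are local equations of $D_\beta,D_\gamma$, and the primed functions are regular at $\tilde y$. On these curves
\[
\sigma_i=t_\beta\Bigl(s_i'-\sum_{k\in\beta\setminus i}v_k'a_{ki}\Bigr)+O(t_\gamma^2),
\]
and the bracket has the value $w_\beta$ at $\tilde y$. The same applies to $\sigma_j$. So at $\tilde y$
\begin{equation}\label{eq:dF}
dF_{ij}=w_\beta\,dt_\beta-w_\gamma\,dt_\gamma .
\end{equation}

Suppose that $y$ is nonsingular. If (i) fails, a maximal connected union of ghosts has at least four marked points and points of attachment in total. By \eqref{eq:f}, varying this subcurve in its moduli space does not change $y$. This contradicts Proposition~\ref{prop:etale}. If (i) holds and (ii) fails, then $dF_{ij}=0$. So the image of $dF$ misses the vector $(1,\dots,1)$ of $\cG$, and $\tilde Y$ is singular at $\tilde y$. This again contradicts Proposition~\ref{prop:etale}.

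Conversely, assume (i) and (ii). We first show that $dF$ has rank $n-1$ at $\tilde y$. Keep the curve fixed and vary $v$, $s$ and the auxiliary numbers $w_\alpha$. By \eqref{eq:F} it suffices to prescribe the first order variation of $\sigma_\beta-w_\alpha$ for every child $\beta$ of every $\alpha$. For a leaf we can use $\delta s_\beta$, which affects nothing else. For the other children we have to prescribe the values at $x_\beta$ of
\[
\delta\eta_\alpha=-z\,\delta c_\alpha+\delta w_\alpha+\sum_k\frac{2v_k\,\delta v_k}{z-x_k}.
\]
On a ghost there are at most two such values, and they are attained by a suitable choice of $\delta w_\alpha$ and $\delta c_\alpha$. For a non-root ghost, \eqref{eq:cbeta} turns the choice of $\delta c_\alpha$ into one more condition on its parent, which is not a ghost.

Now treat the other components from the root downwards. Let $\alpha$ be one of them, with $\delta c_\alpha$ already known. Let $d$ be the number of its leaves with $v_k\ne0$, and let $Q=\prod(z-x_k)$ over these leaves. The non-zero polynomial $Q\eta_\alpha$ has degree at most $d+1$. It vanishes at the nodes $x_\beta$, and by \eqref{eq:cbeta} it vanishes twice if $\beta$ is a ghost. So at most $d+1$ values and first derivatives of $\delta\eta_\alpha$ are to be prescribed. As $Q\cdot(\delta\eta_\alpha+z\,\delta c_\alpha)$ is an arbitrary polynomial of degree at most $d$, Hermite interpolation achieves this.

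A ghost root has $\delta c_\alpha=0$. If one of its children is a leaf, then $\delta w_\alpha$ is enough. Otherwise the argument gives rank $n-2$ from the remaining components. The non-zero form \eqref{eq:dF} vanishes on all the variations used, and so raises the rank to $n-1$. Thus $\tilde Y$ is nonsingular at $\tilde y$.

It remains to show that the rational map $Y\dashrightarrow\bar M$ is regular at $y$, because $\tilde Y$ is the closure of its graph. We check this for the ratio attached to each triple of indices. Let $\alpha$ be the smallest component containing the triple.

If $\alpha$ is not a ghost, it has a leaf $l$ such that the $l$-th row of some $u\in\{a,b\}$ is non-zero at $y$. On the generic curve we can take $x_l=0$ and $x_j=1/u_{lj}$. For $j\in\alpha$ these functions are regular at $y$, and their values distinguish the children of $\alpha$. So the ratio is regular.

If $\alpha$ is a ghost, two of the indices lie in one child $\beta$, which is not a ghost, and the third index $k$ lies outside $\beta$. Choose $l$ and $u$ as before, now for $\beta$. We can take $x_l=0$, $x_k=1$ and $x_j=u_{lk}/u_{lj}$. For $j\in\beta$ these functions are regular and vanish at $y$. So again the ratio is regular.
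\end{proof}

\begin{cor}\label{cor:warped}
Separation coordinates in which the metric has the form \eqref{eq:warped} are singular points of $\cS(M)$. If $c\ne0$, there are no other singular points.
\end{cor}

\begin{proof}
Let $I_1,I_2,I_3$ be disjoint non-empty sets of indices, with union $I$. Consider the following condition on $a$ and $b$: each row $i\in I_m$ is supported in $I_m$, and each row $k\notin I$ is constant on $I$. Since $a_{ij}=e_i\log H_j$, it holds identically near $o$ if and only if $g$ has the form \eqref{eq:warped} for these groups.

If the condition holds, apply Proposition~\ref{prop:curves} to each $I_m$, and also to the arrays in which $I$ is collapsed to one index with zero row. Join the resulting curves by a component with four special points, where an index set with one element just contributes a marked point. The new component is a ghost, so (i) fails.

Conversely, let $c\ne0$ and let $\Sigma$ be singular. The root is never a ghost, so (i) fails for every base point near $o$. A maximal connected union of ghosts violating (i) has at least three branches below it. Sorting them into three groups gives the condition at that base point. There are finitely many choices of groups, so by analyticity one of them works identically.
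\end{proof}

Together with Theorem~\ref{thm:normal} this proves part (2) of the Main Theorem.

\section{Applications}\label{sec:app}

\subsection{Real forms}

We return to the real space $M$ and prove part (3).

\begin{cor}\label{cor:smooth}
All real points of $\cS(M)$ are nonsingular if and only if $\pm g$ is the metric of a sphere, or $n=2$, or $n=3$ and $c\ne0$.
\end{cor}

\begin{proof}
For a real system on a sphere we can choose $o$ and $e$ real. Then $a$ is real, so $c_\alpha>0$ by \eqref{eq:calpha}, and there are no ghosts. For $n=2$ the curve has one component with two leaves. For $n=3$ and $c\ne0$ the root is not a ghost, and there is at most one other component, with three special points. In all these cases Theorem~\ref{thm:sing} applies.

If $c=0$ and $n\ge3$, Cartesian coordinates are singular by Corollary~\ref{cor:warped}. Suppose that $c\ne0$ and $\pm g$ is not spherical. Then $\epsilon=-\operatorname{sign}c$ occurs in the signature, and $M$ has real horospherical coordinates
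\[
g=\epsilon\,dr^2+e^{2r\sqrt{|c|}}(\pm dq_2^2\pm\dots\pm dq_n^2).
\]
These are singular for $n\ge4$ by the same corollary.
\end{proof}

\begin{prop}\label{prop:compact}
The real locus of $\cS(M)$ is compact if and only if $\pm g$ is Riemannian or the metric of a de Sitter space.
\end{prop}

\begin{proof}
In the Riemannian case, an $n$-dimensional space of real commuting Killing tensors is diagonal in a smooth orthonormal frame on some open set. By \eqref{eq:rho} its eigenvalues at a point are arbitrary, so it is regular. Hence the real locus is closed in the real Grassmannian. De Sitter space and hyperbolic space lie in the same $V$, and $y\mapsto iy$ identifies their complexifications. So the same spaces of real algebraic curvature tensors are St\"ackel systems for both.

In the remaining cases, either $M$ is flat and has a null linear form $\ell$, or $c\neq0$ and $V$ has linear forms $\ell_1,\ell_2$ spanning a totally isotropic plane. Put $L=d\ell^2$ or $L=d\ell_1^2+d\ell_2^2$ respectively. In the second case $d\ell_1,d\ell_2$ are independent on $M$, with Gram matrix $(-c\,\ell_i\ell_j)$. So in both cases the image of $L$ is degenerate at every point, and $L$ is nowhere diagonalisable.

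Approximate $L$ by generic real $L'\in\mathcal C$. Any limit of the $\Sigma(L')$ in the Grassmannian contains $L-(\tr L)g$, and therefore is not a St\"ackel system.
\end{proof}

\subsection{The sphere}

Let $V$ be Euclidean of dimension $n+1\ge3$. Write $S_0^2V$ for the space of traceless symmetric operators. Let $\hat P_V$ be the iterated blow-up of $P_V=\mathbb P(S_0^2V)$ in part (4) of the Main Theorem, with reduced centres.

\begin{thm}\label{thm:sphere}
The map $\hat L\mapsto\Sigma(L)$ extends to an isomorphism between Zariski neighbourhoods of the real loci of $\hat P_V$ and $\cS(S^n)$.
\end{thm}

\begin{proof}
Regard Killing tensors as operators on $\Lambda^2V$. Let $\hat L$ be real with simple eigenvalues $z_i$, and let $K_{ij}$ be the orthogonal projection onto the wedge product of its $i$-th and $j$-th eigenvectors. Then
\begin{equation}\label{eq:Gaudin}
\Sigma(L)=\Bigl\{\sum_{i<j}\frac{h_i-h_j}{z_i-z_j}K_{ij}\ :\ h\in\R^{n+1}\Bigr\}.
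\end{equation}
Indeed, the right hand side is a St\"ackel system \cite{SV}. The choices $h_i=z_i$ and $h_i=z_i^2$ show that it contains $L-(\tr L)g$, and by \eqref{eq:rho} a St\"ackel system is determined by a member with simple eigenvalues.

We use induction on $\dim V$. If $\dim U\ge3$, let $\hat B_U\subset S_0^2U\times\hat P_U$ be the total space of the pull-back of the tautological line bundle. If $\dim U\le2$, let $\hat B_U=S_0^2U$.

Take a real point of $P_V$ with eigenspaces $V_1,\dots,V_r$, where $r\ge2$. Modulo scaling and adding scalars, the nearby operators have a unique expression
\[
\hat L=e^A\Bigl(\bigoplus_pL_p\Bigr)e^{-A},\qquad L_p=\mu_p+B_p,\qquad \mu_1=0,\quad\mu_2=1 .
\]
Here $B_p\in S_0^2V_p$ is small, and $A$ is small and skew with zero diagonal blocks. These are holomorphic local coordinates by the inverse function theorem. Each centre of the blow-up is the union of the corresponding loci in the factors $S_0^2V_p$. The ideal of a union of subvarieties pulled back from different factors is the product of their ideals. So $\hat P_V$ is locally the product of the $\hat B_{V_p}$ with the space of the parameters $A,\mu$. By induction it is nonsingular at its real points.

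Also by induction, a real point of $\hat B_{V_p}$ determines a St\"ackel system $\Sigma_p$ of operators on $\Lambda^2V_p$, and the map to $(B_p,\Sigma_p)$ is an analytic embedding. For $\dim V_p\le2$ we take $\Sigma_p=\operatorname{End}\Lambda^2V_p$.

We now extend \eqref{eq:Gaudin}, and may assume $A=0$. For $K\in\Sigma_p$ with curvature tensor $R$, put $K[B]_{ik}=\sum_{j,l} R_{ijkl}B_{jl}$ and
\[
X(K)=\frac{K[1]B_p-K[B_p]}{\dim V_p}\in\operatorname{End}V_p .
\]
If $B_p$ has simple spectrum and $K$ is given by $h$ as in \eqref{eq:Gaudin}, then $X(K)$ is the traceless part of $\operatorname{diag}h$. For a block diagonal operator $X=\bigoplus X_p$, let $\kappa(X)$ act by zero on each $\Lambda^2V_p$, and on $V_p\otimes V_q$ by
\[
(X_p\otimes1-1\otimes X_q)(L_p\otimes1-1\otimes L_q)^{-1}.
\]
Consider the operators
\[
\kappa(1_{V_p})\quad(p<r),\qquad K+\kappa(X(K))\quad(K\text{ in a basis of }\Sigma_p,\ p\le r).
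\]
These $n$ operators are linearly independent and depend analytically on the point of $\hat P_V(\R)$. When $\hat L$ has simple spectrum they span \eqref{eq:Gaudin}. By density and Proposition~\ref{prop:compact} we obtain an analytic map $\Phi$ from $\hat P_V(\R)$ to the real locus of $\cS(S^n)$.

Next, the inverse rational map $\cS(S^n)\dashrightarrow P_V$ is regular at real points. Indeed, there $Y\cong\tilde Y$ locally, by Theorem~\ref{thm:sing} and Corollary~\ref{cor:smooth}. Normalise $x$ to be $0$ and $1$ at two indices in different children of the root. Then all $x_i$ are regular, and so are
\[
v_i=a_{ij}(x_j-x_i),\qquad s_i=b_{ij}(x_j-x_i),\qquad w=s_i+cx_i-\sum_{k\neq i} v_ka_{ki}.
\]

So the value of $\Phi$ determines $A$, $\mu$ and the $B_p$ analytically. It then determines each $\Sigma_p$ analytically, by restriction to $\Lambda^2V_p$. Hence $\Phi$ is an injective immersion. Its image is compact and contains the real points of a dense Zariski open set. Since the target is nonsingular, $\Phi$ is onto, and thus an analytic diffeomorphism. Finally, a rational function which is analytic at a nonsingular point is regular there.
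\end{proof}

This completes the proof of the Main Theorem. For example, the real St\"ackel systems on $S^2$ form $\R P^4$, and those on $S^3$ form the blow-up of $\R P^8$ along a projected Veronese variety $\R P^3$. The variety $\bar M_{0,n+2}(\R)$ of \cite{SV} is the strict transform of the subspace $\R P^{n-1}$ of diagonal operators. On this subspace our centres cut out the centres of Kapranov's blow-up construction \cite{Kap}.

\section{Outlook}

Outside the cases of Proposition~\ref{prop:compact}, the closure of the real locus of $\cS(M)$ contains commuting systems which are nowhere regular. They define no separation coordinates, and we have not described them. We have also left open whether the equations \eqref{eq:Y} generate the ideal of $Y$. For the sphere, Theorem~\ref{thm:sphere} suggests computing the cohomology of the manifold of all St\"ackel systems and comparing it with that of $\bar M_{0,n+2}(\R)$.

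\end{document}
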